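# Sharp Wehrl inequalities with real exponents for holomorphic discrete series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Haastrecht and Zhang proved the sharp $L^2$–$L^p$ inequality for coherent-state matrix coefficients of holomorphic discrete series when $p$ is an even integer. For every simple Hermitian group we prove it, with a uniform stability estimate, in two ranges: all large real $p$ for every vector-valued series, and all real $p>2$ for every series far enough from the Harish-Chandra wall. In the second range we also solve the Wehrl entropy problem. A different argument solves the entropy problem for all scalar holomorphic discrete series of $SU(r,n)$ and $Sp(r,\mathbb R)$, and gives the sharp inequality for all real $p\ge3$ and $p\ge4$ respectively.

## 1. Introduction

Let $G$ be a simply connected simple Lie group of Hermitian type, $G/K$ its symmetric space, and $T\subset K$ a Cartan subgroup. Choose positive roots $\Delta^+=\Delta_c^+\cup\Delta_n^+$ compatible with the complex structure, with half sum $\rho$ and highest root $\gamma$. The holomorphic discrete series $(\pi,\mathcal H_\Lambda)$ are indexed by the $\Delta_c^+$-dominant integral weights $\Lambda$ with
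$$\ell(\Lambda):=-\Lambda(\gamma^\vee)>\rho(\gamma^\vee).$$
Put $\epsilon_\alpha=1$ for compact roots and $\epsilon_\alpha=-1$ for noncompact roots, and set
$$\Lambda_\alpha=\epsilon_\alpha\Lambda(\alpha^\vee),\qquad d(\Lambda)=\prod_{\alpha\in\Delta^+}\big(\Lambda_\alpha+\epsilon_\alpha\rho(\alpha^\vee)\big).$$
Every factor of $d(\Lambda)$ is positive.

Let $v$ be a unit highest weight vector. The vectors $e^{it}\pi(g)v$ are called *coherent*. Write $F_f(g)=\langle f,\pi(g)v\rangle$ and $u_f=|F_f|^2$, a function on $X=G/T$. By Harish-Chandra [HC], there is an invariant measure $dx$ on $X$, independent of $\Lambda$, with $d(\Lambda)\int u_f\,dx=\|f\|^2$. For a unit vector $f$ define
$$R_s(f)=d(s\Lambda)\int_Xu_f^s\,dx,\qquad S(f)=-d(\Lambda)\int_Xu_f\log u_f\,dx,\qquad P(f)=\max_Xu_f .$$
Then $P(f)\le1$, with equality exactly for coherent vectors.

The sharp Wehrl inequality for $p=2s$ is $R_s(f)\le1$, that is,
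$$\|F_f\|_{2s}^{2s}\le \frac{d(\Lambda)^s}{d(s\Lambda)}\|F_f\|_2^{2s}.$$
The entropy problem asks whether coherent vectors minimize $S$.

### Previous results

* Van Haastrecht and G. Zhang [HZ] proved $R_s\le1$, with the equality cases, for all $\Lambda$ and all **integers** $s\ge2$. They pose the problem of general exponents, already for scalar series.
* Kulikov [Ku] treated all real $s>1$, and all convex functionals, for $SU(1,1)$.
* For the **scalar** series of $SU(1,n)$, the same follows from Kalaj's recent complex hyperbolic isoperimetric theorem, combined with conditional results of Li–Su and Singh; see [Ka].
* H. Zhang [Z] recently treated all real powers and the entropy for **compact** semisimple groups. His argument uses the definiteness of the Killing form.

To my knowledge, nothing sharp was known for non-integer $s$, or for the entropy, when $G/K$ has rank at least two or the lowest $K$-type has dimension greater than one.

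### New results

**Theorem 1.** There are constants $A,\theta>0$, depending only on $G$, with the following property. Let $\mathcal H_\Lambda$ be any holomorphic discrete series and let $s>1$ be real. If $s\ge A$ or $\ell(\Lambda)\ge A$, then every unit vector satisfies
$$R_s(f)\le P(f)^{\theta(s-1)}.\tag{1}$$
In particular $R_s(f)\le1$, with equality exactly for coherent vectors. If $\ell(\Lambda)\ge A$, then also
$$S(f)\ge S(v)+\theta\log\frac1{P(f)},\qquad S(v)=\sum_{\alpha\in\Delta^+}\frac{\Lambda(\alpha^\vee)}{(\Lambda+\rho)(\alpha^\vee)} .\tag{2}$$

The constants do not depend on the lowest $K$-type, and the exceptional groups are included. The next theorem has no unspecified constants.

**Theorem 2.** Consider any scalar holomorphic discrete series of the matrix group $SU(r,n)$, $r\le n$, or $Sp(r,\mathbb R)$. Thus $\lambda=\ell(\Lambda)$ is an integer, with $\lambda\ge r+n$ or $\lambda\ge r+1$ respectively.

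1. $S(f)\ge S(v)$ for every unit vector $f$.
2. For $SU(r,n)$, $R_s(f)\le1$ if $s>1$ and either $s\lambda\in\mathbb Z$ or $s\ge1+(r-1)/\lambda$. This includes every real $p\ge3$.
3. For $Sp(r,\mathbb R)$, $R_s(f)\le1$ if $s>1$ and either $2s\lambda\in\mathbb Z$ or $s\ge2-1/\lambda$. This includes every real $p\ge4$.

In each case equality holds exactly for coherent vectors.

I do not prove the inequality for every pair $(\Lambda,s)$. The constant $A$ comes from a compactness argument and is not computed. The region $s<A$, $\ell(\Lambda)<A$ remains open apart from Theorem 2 and the results listed above.

Sections 2–5 prove Theorem 1. We contract the representation to a product of a Fock space and a representation of a compact group, and then combine compactness with nondegeneracy in the manner of Bianchi–Egnell [BE]. Sections 6–7 prove Theorem 2 by embedding the Bergman space in the Hardy space of a larger domain. There we use a centred second variation, an idea of Hersch and Frank–Lieb [FL], with subcritical approximation as in Hang–Wang [HW].

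## 2. Uniform estimates for coherent states

In Sections 2 and 3, constants depend only on $G$.

Put $\varphi_\Lambda(g)=\langle\pi(g)v,v\rangle$. If $\tau_\Lambda$ is the lowest $K$-type and $k(g)$ is the $K^{\mathbb C}$-component in the Harish-Chandra decomposition, then $\varphi_\Lambda(g)=\langle\tau_\Lambda(k(g))v,v\rangle$. This formula defines $\varphi_\Lambda$ for every $\Delta_c^+$-dominant integral weight, and
$$\varphi_{\Lambda+\Lambda'}=\varphi_\Lambda\varphi_{\Lambda'}.$$
Near the identity, $\varphi_\Lambda=e^{\Lambda(H(g))}$, where $e^{H(g)}$ is the middle factor of the Gauss decomposition.

For a discrete series weight it follows that
$$\int_Xu_v^s\,dx=\frac1{d(s\Lambda)}\tag{3}$$
for integers $s\ge1$. Both sides are bounded and holomorphic on $\operatorname{Re}s>1$, so Carlson's theorem gives (3) for all real $s\ge1$. By Landau's theorem on Laplace transforms of positive measures, (3) persists for positive $s$ to the right of the zeros of $d(s\Lambda)$. Differentiating (3) gives the value of $S(v)$ in (2).

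The weight $\Lambda$ has multiplicity one. Hence $T$-equivariance gives, for every bounded function $\chi$,
$$\int_X\chi(u_v)\overline{F_v}F_w\,dx=0\qquad(w\perp v).\tag{4}$$

The simple roots of the positive system $\Delta_c^+\cup(-\Delta_n^+)$ are $\alpha_0=-\gamma$ and the compact simple roots $\alpha_1,\alpha_2,\dots$. Let $\omega_0,\omega_1,\dots$ be the corresponding fundamental weights. Then $\Lambda=\sum l_i\omega_i$, where $l_0=\ell(\Lambda)>1$ and the other $l_i$ are nonnegative integers. Each $(\omega_i)_\alpha$ is a nonnegative integer, positive exactly when $\alpha$ involves $\alpha_i$. Also $|\varphi_{\omega_i}|\le1$: for a scalar series $\varphi_\Lambda$ has no zeros, and $|\varphi_\Lambda\varphi_{\omega_i}^k|\le1$ for all $k$.

For a set of indices $I\ni0$, let
$$\Delta_I=\{\alpha\in\Delta^+:(\omega_i)_\alpha>0\text{ for some }i\in I\}.$$
Let $L_I\subset K$ be the connected subgroup containing $T$ with positive roots $\Delta^+\setminus\Delta_I$. For $i\in I$, the function $\varphi_{\omega_i}$ transforms by a unitary character under left and right translation by $L_I$.

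Choose root vectors with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$ and $e_\alpha^*=\epsilon_\alpha e_{-\alpha}$. For $\xi\in\mathbb C^{\Delta_I}$ put
$$\hat\xi=\sum_\alpha(\xi_\alpha e_{-\alpha}-\epsilon_\alpha\bar\xi_\alpha e_\alpha)\in\mathfrak g .$$

**Lemma 3.** There are $\delta,b,C>0$ with the following property. Let $\Lambda=\sum_{i\in I}l_i\omega_i$ with all $l_i\ge1$. Put $q(\xi,\eta)=\sum\Lambda_\alpha\xi_\alpha\bar\eta_\alpha$ and $q(\xi)=q(\xi,\xi)$.

(a) For $|\xi|,|\eta|\le\delta$,
$$\varphi_\Lambda(e^{-\hat\eta}e^{\hat\xi})=\exp\big(q(\xi,\eta)-\tfrac12q(\xi)-\tfrac12q(\eta)+E(\xi,\eta)\big),$$
where $|E|\le C(|\xi|+|\eta|)(q(\xi)+q(\eta))$. The quartic Taylor term of $E(\xi,0)$ has modulus at most $C|\xi|^2q(\xi)$.

(b) If $g\in e^{\hat\xi}L_I$ with $|\xi|\le\delta$, then $|\varphi_\Lambda(g)|^2\le e^{-q(\xi)/2}$. For all other $g$, $|\varphi_\Lambda(g)|^2\le e^{-b\min l_i}$.

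*Proof.* (a) By additivity in $\Lambda$, it suffices to study the analytic functions $\omega_i(H(e^{-\hat\eta}e^{\hat\xi}))$. For a discrete series, $\|e_{-\alpha}v\|^2=\Lambda_\alpha$, and expanding $\langle e^{\hat\xi}v,e^{\hat\eta}v\rangle$ gives the stated terms of degree at most two. By additivity the same holds for $\omega_i$.

Call a variable $\xi_\alpha$ or $\eta_\alpha$, or its conjugate, *active* if $(\omega_i)_\alpha>0$. If all active variables vanish, the group element lies in the semisimple subgroup whose roots are orthogonal to $\omega_i$, so $\omega_i(H)=0$. Thus every Taylor monomial contains an active variable. Every monomial also has $T$-weight zero. The coefficients of $\alpha_i$ must therefore cancel, so it contains at least two active variables. This gives both bounds.

(b) The first bound follows from (a) after decreasing $\delta$. For the second, put $\omega_I=\sum_{i\in I}\omega_i$. A large multiple of $\omega_I$ is a discrete series weight, whose highest weight line has stabilizer $L_I$. So on $G/L_I$ the function $|\varphi_{\omega_I}|$ tends to zero at infinity and equals $1$ only at the base point. Now use $|\varphi_\Lambda|\le|\varphi_{\omega_I}|^{\min l_i}$. ∎

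After a translation and a change of phase, a unit vector $f$ has $F_f(e)=\sqrt{P(f)}$. The derivative of $u_f$ then vanishes at $e$, so
$$f=\sqrt P\,(v+\sigma w),\qquad P=P(f)=\frac1{1+\sigma^2},\qquad\|w\|=1,\quad w\perp\mathbb Cv+\mathfrak g^{\mathbb C}v,\tag{5}$$
with $\sigma\ge0$.

**Lemma 4.** There is $C_0\ge1$ such that $|F_w|\le C_0(1-u_v)$ for every $\Lambda$ and every $w$ as in (5).

*Proof.* Use Lemma 3 with $I=\{i:l_i>0\}$. Let $g\in e^{\hat\xi}L_I$ with $|\xi|\le\delta$. Taylor's formula gives $|F_w(g)|\le\frac12\|\hat\xi^2v\|$. Since $|\xi|^2\le q(\xi)$,
$$\|\hat\xi^2v\|^2=\frac{d^4}{dt^4}\Big|_{t=0}\varphi_\Lambda(e^{t\hat\xi})\le3q(\xi)^2+C|\xi|^2q(\xi)\le C'q(\xi)^2 .$$
Thus $|F_w(g)|\le C\min(q(\xi),1)$, while $1-u_v(g)\ge1-e^{-q(\xi)/2}$. For all other $g$, we have $|F_w|\le1$ and $1-u_v\ge1-e^{-b}$. ∎

We shall twice use Taylor's inequality for $s>1$ and $a,z\in\mathbb C$:
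$$|a+z|^{2s}\le|a|^{2s}+2s|a|^{2s-2}\operatorname{Re}(\bar az)+s(2s-1)(|a|+|z|)^{2s-2}|z|^2.\tag{6}$$

## 3. Large exponents

**Proposition 5.** There is $s_0$ such that $R_s(f)\le P(f)^{s/2}$ for every $\Lambda$ and every $s\ge s_0$.

*Proof.* Let $n_+=|\Delta^+|$. For noncompact $\alpha$ we have $\Lambda_\alpha>\rho(\alpha^\vee)$, so
$$d(s\Lambda)\le(2s/t)^{n_+}d(t\Lambda)\qquad(2\le t\le s).\tag{7}$$
Write $f$ as in (5). Since $R_2\le1$ by [HZ], we have $R_s(f)\le s^{n_+}P^{s-2}$. For large $s$ this settles the case $\sigma\ge1/(4C_0)$.

Suppose $\sigma<1/(4C_0)$ and $s\ge16$. Put $t=1-u_v$ and $B=|F_v|+\sigma|F_w|$. Lemma 4 gives $B\le1-t/4$. By (3), (4) and (6),
$$R_s(f)\le P^s\Big(1+2s^2\sigma^2\,d(s\Lambda)\int|F_w|^2B^{2s-2}dx\Big).$$

Where $t\le\frac12$, we have $B\le e^{-t/4}\le u_v^{1/8}$, and hence
$$|F_w|^2B^{2s-2}\le C_0^2t^2e^{-(s-2)t/4}u_v^{s/8}\le Cs^{-2}u_v^{s/8}.$$
By (3) and (7), the integral of this is at most $C's^{-2}/d(s\Lambda)$.

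Where $t>\frac12$, the integrand is at most $(7/8)^{2s-4}|F_w|^2B^2$. Hölder's inequality and $R_2\le1$ give
$$\int|F_w|^2B^2dx\le\frac4{d(2\Lambda)}\le\frac{4s^{n_+}}{d(s\Lambda)}.$$

Altogether $R_s(f)\le P^s(1+C_1\sigma^2)\le P^{s-C_1}$, with $C_1\ge1$ independent of $s$ and $\Lambda$. Take $s_0\ge2C_1$. ∎

## 4. The limiting model

Put
$$\Phi_s(u)=\frac{u^s-u}{s-1}\quad(s>1),\qquad\Phi_1(u)=u\log u .$$
For a coherent state system with a measure $m$ satisfying $\int u_f\,dm=\|f\|^2$, define $J_s(f)=\int\Phi_s(u_f)\,dm$. For unit vectors $f$,
$$J_s(\sqrt t f)=t^sJ_s(f)+\Phi_s(t).\tag{8}$$

Let $L$ be a compact connected semisimple group, possibly trivial. Let $V$ be an irreducible representation with highest weight $\mu$ and unit highest weight vector $v_\mu$. Let $\mathcal F=\bigoplus_j\mathcal F_j$ be the Fock space over $\mathbb C^k$, graded by degree. Its coherent vectors satisfy
$$\langle e_\zeta,e_{\zeta'}\rangle=\exp\big(\zeta\cdot\bar\zeta'-\tfrac12|\zeta|^2-\tfrac12|\zeta'|^2\big).$$
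We use two known results, both valid for every $s\ge1$.

* (Lieb [L], Carlen [C].) Among unit vectors of $\mathcal F$, the functional $J_s$ is maximized exactly by the coherent vectors.
* (H. Zhang [Z, Corollary 1.3].) Among density matrices $\varrho$ on $V$, the integral $\int_L\Phi_s(\langle\varrho\, lv_\mu,lv_\mu\rangle)\,dl$ is maximized exactly by the coherent projections.

The model is
$$\mathcal H_\infty=\mathcal F\otimes V,\qquad Y=\mathbb C^k\times L,\qquad v_\infty(\zeta,l)=e_\zeta\otimes lv_\mu,\qquad dm_\infty=\pi^{-k}\dim V\,d\zeta\,dl,$$
where $dl$ is normalized Haar measure. Write $v_0=v_\infty(0,e)$ and $u_0=u_{v_0}$, and put
$$\kappa_s=\int u_0\Phi_s'(u_0)\,dm_\infty=sJ_s(v_0)+1 .$$

**Lemma 6.** Let $s\ge1$.

(a) Among unit vectors of $\mathcal H_\infty$, the functional $J_s$ is maximized exactly by the coherent vectors.

(b) If $w\ne0$ and $F_w$ vanishes to second order at $(0,e)$, then
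$$\int\Big[(\Phi_s'+u\Phi_s'')(u_0)\,|F_w|^2+\Phi_s''(u_0)\operatorname{Re}\big(\overline{F_{v_0}}^{\,2}F_w^2\big)\Big]dm_\infty<\kappa_s\|w\|^2.\tag{9}$$
For $s=1$ the left side may be $-\infty$.

*Proof.* (a) Let $\varrho$ be the reduced density matrix of $f$ on $V$, and put $U(l)=\langle\varrho\, lv_\mu,lv_\mu\rangle$. For fixed $l$, the function $u_f(\cdot,l)$ comes from a vector of $\mathcal F$ of squared norm $U(l)$. If $M_F$ denotes the Fock maximum, (8) gives
$$J_s(f)\le M_F+\big(1+(s-1)M_F\big)\dim V\int_L\Phi_s(U)\,dl ,$$
where $1+(s-1)M_F=s^{-k}>0$. Apply Zhang's theorem. Equality forces $f=f_0\otimes lv_\mu$, and then $f_0$ must be coherent.

(b) The second term is the real part of a bounded bilinear form in $w$. It is equivariant for the circle acting on $\mathcal F$ and for the maximal torus of $L$. It therefore pairs only weights whose sum is twice the weight of $v_0$, and it vanishes because $w\perp v_0$.

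For $s>1$ put $A_s(w)=\int u_0^{s-1}|F_w|^2\big/\int u_0^s$. The left side of (9) minus the right side equals
$$\frac{s\int u_0^s}{s-1}\big(sA_s(w)-\|w\|^2\big).$$
It suffices to find $c>0$, independent of $s$, such that
$$sA_s(w)\le\frac{\|w\|^2}{1+c(s-1)}.\tag{10}$$
The case $s=1$ then follows by letting $s\downarrow1$.

Let $A_s^V$ be the analogous form on $V$. It is diagonal with respect to the weight spaces, and $A_s^V(v_\mu)=1$. The second variation of Zhang's inequality at $v_\mu$ gives $sA_s^V\le1$ on $v_\mu^\perp$. On $\mathcal F_j\otimes V$ we have $A_s=s^{-j}(1\otimes A_s^V)$, and different degrees are orthogonal for $A_s$. Thus (10) holds with $c=1$ for the components of $w$ of degree $j\ge2$. It also holds for the component of degree one, which lies in $\mathcal F_1\otimes v_\mu^\perp$.

It remains to treat $w\in V$ of weight $\mu-\nu\neq\mu$ with $w\perp\mathfrak l^{\mathbb C}v_\mu$. With root vectors $E_\alpha$ normalized by the Killing form,
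$$c_sA_s^V(w)=2\sum_{\alpha>0}A_s^V(E_\alpha w),\qquad c_s=2(s\mu+\rho_L,\nu)-|\nu|^2.\tag{11}$$
For integer $s$, this is the Casimir identity for the projection of $w\otimes v_\mu^{\otimes(s-1)}$ to $V_{s\mu}$, whose squared norm is $A_s^V(w)$. After clearing the denominator in $A_s^V$, Carlson's theorem extends it to real $s$.

Each $E_\alpha w$ is orthogonal to $v_\mu$. Using (11) at $s$ and at $1$, we get
$$c_s\,sA_s^V(w)\le2\sum\|E_\alpha w\|^2=c_1\|w\|^2 .$$
Here $c_1>0$ and $c_s=c_1+2(s-1)(\mu,\nu)$. Also $2(\mu,\nu)\ge|\nu|^2>0$, because $|\mu-\nu|\le|\mu|$. There are finitely many $\nu$, so (10) follows. ∎

## 5. Large weights

On $\mathcal H_\Lambda$ we define $J_s$ using $dm=d(\Lambda)dx$.

**Proposition 7.** For every $s_0>1$ there are $\ell_0,c>0$ such that
$$J_s(f)\le J_s(v)-c\,(1-P(f))$$
whenever $\ell(\Lambda)\ge\ell_0$, $1<s\le s_0$ and $\|f\|=1$.

*Proof.* Otherwise there are weights $\Lambda_j$ with $\ell(\Lambda_j)\to\infty$, exponents $1<s_j\to s\in[1,s_0]$, and unit vectors $f_j$ of the form (5), such that
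$$J_{s_j}(f_j)>J_{s_j}(v)-(1-P(f_j))/j.\tag{12}$$
In particular $\sigma_j>0$. We pass to subsequences freely.

**Step 1: contraction.** We may assume that each coordinate $l_i$ of $\Lambda_j$ is either constant or tends to infinity. Let $I\ni0$ index those tending to infinity. Write $\Lambda_j=\Lambda_j'+\mu$, with $\mu=\sum_{i\notin I}l_i\omega_i$. Take the model of Section 4 with $k=|\Delta_I|$, $L=[L_I,L_I]$ and highest weight $\mu$. For $y=(\zeta,l)\in Y$ put
$$g_j(y)=e^{\hat\xi}l,\qquad\xi_\alpha=\zeta_\alpha\big/\sqrt{(\Lambda_j')_\alpha},\qquad v_j(y)=\pi(g_j(y))v .$$
Let $Y_R=\{|\zeta|\le R\}\times L$, and let $X_{j,R}\subset X$ be its image. We identify functions on $X_{j,R}$ with their pullbacks to $Y_R$.

The factorization $\varphi_{\Lambda_j}=\varphi_{\Lambda_j'}\varphi_\mu$ and Lemma 3 give
$$\langle v_j(y),v_j(y')\rangle\to\langle v_\infty(y),v_\infty(y')\rangle\quad\text{locally uniformly},\tag{13}$$
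$$\limsup_j\ \sup_{X\setminus X_{j,R}}u_v\le e^{-R^2/2}.\tag{14}$$
By (3) and its analogue for $L$, locally uniformly in $\operatorname{Re}t>0$,
$$\int u_v^t\,dm_j=\frac{d(\Lambda_j)}{d(t\Lambda_j)}\longrightarrow t^{-k}\prod_{\alpha\in\Delta^+\setminus\Delta_I}\frac{(\mu+\rho)(\alpha^\vee)}{(t\mu+\rho)(\alpha^\vee)}=\int u_0^t\,dm_\infty.\tag{15}$$
In particular $J_{s_j}(v)\to M_\infty:=J_s(v_0)$.

Disintegrate $dx$ over $G/L_I$. The rescaling has Jacobian $\prod_{\Delta_I}(\Lambda_j')_\alpha^{-1}$, and the product of this with $d(\Lambda_j)$ converges to a positive number. So on $Y_R$ the measure $m_j$ corresponds to $(c+o(1))m_\infty$, with $c$ independent of $R$. By (14), and (15) with $t=2$, we have $c=1$. Then (13), and (15) with $t=\frac12$, give for each fixed $y$
$$\lim_{R\to\infty}\limsup_j\int_{X\setminus X_{j,R}}|F_{v_j(y)}|\,dm_j=0.\tag{16}$$

By (13), Arzelà–Ascoli and the Riesz representation theorem, every sequence of unit vectors $a_j\in\mathcal H_{\Lambda_j}$ has a subsequential *weak limit*. By this we mean a vector $a\in\mathcal H_\infty$ with $\|a\|\le1$ and $F_{a_j}\circ g_j\to F_a$ locally uniformly.

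**Step 2: compactness.** Let $M$ be the limit of the suprema of $J_{s_j}$ over the unit spheres, so that $M_\infty\le M\le0$. Take any unit vectors $a_j$ of the form (5) with $J_{s_j}(a_j)\to M$, and let $a$ be a weak limit. We claim that $M=M_\infty$ and that $a$ is coherent.

First, $a\ne0$. Otherwise $P(a_j)\to0$, and
$$J_{s_j}(a_j)\le\frac{P(a_j)^{s_j-1}-1}{s_j-1}\longrightarrow-\frac1{s-1}<M_\infty ,$$
where $-1/(s-1)$ means $-\infty$ if $s=1$.

The functions $z\mapsto\Phi_{s_j}(|z|^2)$ are uniformly Lipschitz on bounded sets. By (16), for $y\in Y$ and $z\in\mathbb C$,
$$J_{s_j}(a_j+zv_j(y))-J_{s_j}(a_j)\longrightarrow\int\big[\Phi_s(u_{a+zv_\infty(y)})-\Phi_s(u_a)\big]dm_\infty .$$
By (8), this limit is at most $(n_z^s-1)M+\Phi_s(n_z)$, where $n_z=1+2\operatorname{Re}(\bar zF_a(y))+|z|^2$. Both expressions vanish at $z=0$, so their derivatives there agree:
$$\int\Phi_s'(u_a)F_a\overline{F_{v_\infty(y)}}\,dm_\infty=(sM+1)F_a(y).\tag{17}$$
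Multiply by $\overline{F_a(y)}$, integrate in $y$, and use the reproducing formula. Since $u\Phi_s'=s\Phi_s+u$, the result is
$$J_s(a)=Mt,\qquad t=\|a\|^2.\tag{18}$$

We must justify the use of Fubini's theorem. A constant multiple of $|\langle v_\infty(y),v_\infty(y')\rangle|$ is a symmetric Markov kernel. Let $H\le1$ be the average of $|F_a|$ under it. We need $|\Phi_s'(u_a)F_a|H\in L^1$. For $s>1$ this holds because $\Phi_s'$ is bounded on $[0,1]$ and $H\in L^2$. For $s=1$, put $\Xi(x)=x^2(3-\log x)$. On $[0,1]$, $\Xi$ is convex and $\Xi(x)/x$ is increasing, so
$$|\Phi_1'(u_a)F_a|H\le2\Xi(|F_a|)+2\Xi(H).$$
Jensen's inequality gives $\int\Xi(H)\le\int\Xi(|F_a|)$. The last integral is finite, since Fatou's lemma gives $J_1(a)\ge M$.

Now (8), (18) and Lemma 6(a) give
$$Mt\le t^sM_\infty+\Phi_s(t)=M_\infty t+\big(1+(s-1)M_\infty\big)\Phi_s(t).$$
The coefficient $1+(s-1)M_\infty=\int u_0^s$ is positive, and $\Phi_s<0$ on $(0,1)$. Hence $t=1$, $M=M_\infty$, and $a$ is coherent.

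By (12), the claim now applies to $a_j=f_j$. Therefore $P(f_j)\to1$, that is, $\sigma_j\to0$.

**Step 3: second order.** By (8),
$$J_{s_j}(v+\sigma_jw_j)=J_{s_j}(f_j)+\sigma_j^2(\kappa_s+o(1)).$$
Define
$$r_j=\sigma_j^{-2}\Big[\Phi_{s_j}(u_{v+\sigma_jw_j})-\Phi_{s_j}(u_v)-2\sigma_j\Phi_{s_j}'(u_v)\operatorname{Re}(\overline{F_v}F_{w_j})\Big].$$
Then (4) and (12) give
$$\liminf_j\int r_j\,dm_j\ge\kappa_s.\tag{19}$$

By (6), $r_j\le\Theta_{s_j}(|F_v|+\sigma_j)\,|F_{w_j}|^2$, where
$$\Theta_s(x)=\frac{s(2s-1)x^{2s-2}-1}{s-1},\qquad\Theta_1(x)=3+2\log x .$$
This function increases in $x$, is continuous in $s$, and satisfies $\Theta_s(0+)=-1/(s-1)<\kappa_s$. By (14), there is therefore $\kappa'<\kappa_s$ such that $r_j\le\kappa'|F_{w_j}|^2$ outside $X_{j,R}$, for all large $R$ and then all large $j$.

Let $w$ be a weak limit of $w_j$. Lemma 4 gives $|F_w|\le C_0(1-u_0)$, so $F_w$ vanishes to second order at $(0,e)$. On $Y_R$ the $r_j$ are uniformly bounded above. At every point where $u_0>0$, hence almost everywhere, they converge to the integrand $r_\infty$ of (9). The reverse Fatou lemma, followed by $R\to\infty$, gives
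$$\limsup_j\int r_j\,dm_j\le\int r_\infty\,dm_\infty+\kappa'(1-\|w\|^2)<\kappa_s .$$
The last inequality is immediate if $w=0$, and follows from Lemma 6(b) otherwise. This contradicts (19). ∎

**Proof of Theorem 1.** Proposition 5 gives (1) for $s\ge s_0$. Let $1<s\le s_0$ and let $\ell(\Lambda)$ be large. Since $0<1+(s-1)J_s(v)\le1$, Proposition 7 gives
$$R_s(f)=\frac{1+(s-1)J_s(f)}{1+(s-1)J_s(v)}\le e^{-c(s-1)(1-P(f))}.$$
This implies (1), for a suitable $\theta$, when $P(f)\ge e^{-4n_+}$.

For noncompact $\alpha$ we have $\Lambda_\alpha\ge\ell(\Lambda)\ge2\rho(\alpha^\vee)$. Hence $d(s\Lambda)/d(\Lambda)\le(2s-1)^{n_+}\le e^{2n_+(s-1)}$. So when $P(f)<e^{-4n_+}$,
$$R_s(f)\le\big(e^{2n_+}P(f)\big)^{s-1}\le P(f)^{(s-1)/2}.$$
This proves (1). Take logarithms, divide by $s-1$ and let $s\downarrow1$. Monotone convergence gives (2). ∎

## 6. A sharp inequality at and below the Hardy space

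Let $D$ be the operator-norm unit ball in one of two spaces:

* the $r\times n$ complex matrices, $r\le n$, for which $a=2$;
* the symmetric $r\times r$ complex matrices, for which $a=1$.

Put $N=\dim_{\mathbb C}D$, $h(z,w)=\det(1-zw^*)$ and $|z|^2=\operatorname{tr}zz^*$. Let $z_1,\dots,z_N$ be orthonormal coordinates, chosen as multiples of the matrix entries.

For $\lambda>(r-1)a/2$, let $\mathcal H_\lambda$ be the space with reproducing kernel $h^{-\lambda}$. We use the following facts from [FK]. The polynomials decompose into inequivalent irreducible $K$-modules $\mathcal P_{\mathbf m}$, indexed by partitions of length at most $r$. If $K_{\mathbf m}$ are their reproducing kernels for the Fock norm, then for all $\zeta\in\mathbb C$
$$h^{-\zeta}=\sum_{\mathbf m}(\zeta)_{\mathbf m}K_{\mathbf m},\qquad(\zeta)_{\mathbf m}=\prod_i\big(\zeta-\tfrac a2(i-1)\big)_{m_i}.$$
Thus $\|f\|_\lambda^2=\sum\|f_{\mathbf m}\|_{\rm Fock}^2/(\lambda)_{\mathbf m}$. The unitary action on $\mathcal H_\lambda$ satisfies
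$$|\pi_\lambda(g)f(z)|^2=|f(g^{-1}z)|^2j_g(z)^\lambda,\qquad j_g(z)=\frac{h(w,w)}{|h(z,w)|^2},\quad w=g\cdot0 .$$

Define
$$\mathcal W(D)=\frac Nr+\Big(\big\{0,\tfrac a2,\dots,(r-1)\tfrac a2\big\}\cup\big((r-1)\tfrac a2,\infty\big)\Big).$$
By Arazy–Zhang [AZ], for $\beta\in\mathcal W(D)$ there is a probability measure $\mu_\beta$ on $\overline D$ with $\|f\|_\beta^2=\int|f|^2d\mu_\beta$ for all polynomials $f$. It is unique by Stone–Weierstrass.

In the continuous range, $d\mu_\beta=c_\beta h(z,z)^\beta d\iota$, where $\iota$ is an invariant measure on $D$. For $\beta=N/r$, the measure is carried by the Shilov boundary, where $|z|^2=r$, and $\mathcal H_\beta$ is the Hardy space. For a scalar discrete series,
$$u_f=|f|^2h(z,z)^\lambda,\qquad R_s(f)=\int|f|^{2s}d\mu_{s\lambda}.$$

**Lemma 8.** (a) Let $Z_j$ be multiplication by $z_j$ on $\mathcal H_\lambda$, and put $x_i=m_i-\frac a2(i-1)$. On $\mathcal P_{\mathbf m}$,
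$$\sum_jZ_j^*Z_j=\frac N\lambda+\frac2a\Big(\lambda-\frac Nr\Big)(Q_{\mathbf m}-Q_{\mathbf 0}),\qquad Q_{\mathbf m}=\prod_{i=1}^r\Big(1-\frac{a/2}{\lambda+x_i}\Big).\tag{20}$$
In particular the $Z_j$ are bounded. If $ra/2<\lambda\le N/r$ and $\|f\|_\lambda=1$, then
$$\sum_j\|z_jf\|_\lambda^2\le\frac N\lambda-b(\lambda)\Big(\frac Nr-\lambda\Big)\big(1-|f(0)|^2\big),\tag{21}$$
where $b$ is continuous and positive on $(ra/2,\infty)$.

(b) Let $\mathcal L$ be the invariant Laplacian, normalized by $\mathcal L=\sum\partial_j\bar\partial_j$ at $0$. For $\beta\in\mathcal W(D)$, $s>1$ and polynomials $f$,
$$\beta\int(\beta|z|^2-N)|f|^{2s}d\mu_\beta=\int\mathcal L|f|^{2s}\,d\mu_\beta\ge0.\tag{22}$$

*Proof.* (a) Let $e$ be a maximal tripotent and $\phi_{\mathbf m}$ the spherical polynomials. By [FK], $K_{\mathbf m}(z,e)=\dim\mathcal P_{\mathbf m}\,\phi_{\mathbf m}(z)/(N/r)_{\mathbf m}$. The Pieri formula for Jack polynomials [St] reads
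$$\langle z,e\rangle\phi_{\mathbf m}=\sum_ip_i\,\phi_{\mathbf m+\mathbf e_i},\qquad p_i=\prod_{k\ne i}\frac{x_i-x_k+a/2}{x_i-x_k}.$$
These two formulas determine the expansion of $\langle z,w\rangle K_{\mathbf m}(z,w)$ in the kernels $K_{\mathbf m+\mathbf e_i}$. The operator $\sum Z_j^*Z_j$ is scalar on $\mathcal P_{\mathbf m}$, and taking traces shows that the scalar is
$$\sum_ip_i\frac{N/r+x_i}{\lambda+x_i}.$$
Partial fractions give $Q_{\mathbf m}=1-\frac a2\sum_ip_i/(\lambda+x_i)$ and $\sum p_i=r$. Since $Q_{\mathbf 0}=1-ra/(2\lambda)$, this proves (20).

For $\lambda>ra/2$, every factor of $Q_{\mathbf m}$ is positive and increases with $m_i$. So (21) holds with $b=\frac2a(Q_{(1,0,\dots,0)}-Q_{\mathbf 0})$.

(b) The Kähler potential $-\log h(z,z)$ has Laplacian $N$, and its $(1,0)$-gradient has squared length $|z|^2$. Hence $\mathcal Lh^\beta=\beta(\beta|z|^2-N)h^\beta$. For a polynomial $\Psi(z,\bar z)$ and large $\beta$, integration by parts gives
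$$\int\mathcal L\Psi\,d\mu_\beta=\beta\int(\beta|z|^2-N)\Psi\,d\mu_\beta .$$
The coefficient matrix of $\mathcal L$ is the Bergman operator, which is polynomial and is positive semidefinite on $\overline D$. Both sides are therefore rational in $\beta$, and the identity holds on all of $\mathcal W(D)$. By density it holds for $\Psi\in C^2$. Apply it to the plurisubharmonic function $|f|^{2s}$. ∎

We shall use the following second variation. Suppose that a unit vector $f\in\mathcal H_\lambda$ maximizes $\int|f|^{2s}d\mu_\beta$. Let $\nu$ be the probability measure proportional to $|f|^{2s}\mu_\beta$, and suppose it is *centred*, meaning $\int z\,d\nu=0$. For small $t\in\mathbb C$,
$$\int|1+tz_j|^{2s}d\nu\le\|(1+tz_j)f\|_\lambda^{2s}.$$
The first-order terms give $\langle z_jf,f\rangle_\lambda=0$. The second-order terms, averaged over $\arg t$ and summed over $j$, give
$$s\int|z|^2d\nu\le\sum_j\|z_jf\|_\lambda^2.\tag{23}$$

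**Proposition 9.** Let $ra/2<\lambda\le N/r$, $\beta\in\mathcal W(D)$ and $s=\beta/\lambda>1$. Then
$$\int|f|^{2s}d\mu_\beta\le\|f\|_\lambda^{2s}$$
for all polynomials $f$, and hence by continuity on $\mathcal H_\lambda$.

*Proof.* By continuity in $\lambda$ we may assume $\lambda<N/r$.

We first prove the inequality with some finite constant. For $\varrho<1$, consider the integral operators on $(\overline D,\mu_\beta)$ with kernels $h(\varrho z,w)^{-\zeta}$.

* On $\operatorname{Re}\zeta=0$, their $L^1\to L^\infty$ norms are at most $e^{\pi r|\operatorname{Im}\zeta|/2}$, since $|\arg h|\le\pi r/2$.
* On $\operatorname{Re}\zeta=\beta$, their $L^2\to L^2$ norms are at most
$$\sup_{\mathbf m}\frac{|(\zeta)_{\mathbf m}|}{(\beta)_{\mathbf m}}\le\prod_{k\ge1}\Big(1+\frac{|\operatorname{Im}\zeta|^2}{k^2}\Big)^{r/2}\le e^{\pi r|\operatorname{Im}\zeta|/2}.$$

Stein's interpolation theorem bounds the operator at $\zeta=\lambda$ from $L^{(2s)'}$ to $L^{2s}$, uniformly in $\varrho$. This operator is $EE^*$, where $E:\mathcal H_\lambda\to L^{2s}(\mu_\beta)$ is given by $Ef=f(\sqrt\varrho\,\cdot)$. Hence
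$$\|f\|_{L^{2s}(\mu_\beta)}\le C\|f\|_\lambda.\tag{24}$$

Keep $s$ and $\beta$ fixed and take $ra/2<\alpha<\lambda$. The inclusion $\mathcal H_\alpha\subset\mathcal H_\lambda$ is contractive and compact, since $(\alpha)_{\mathbf m}/(\lambda)_{\mathbf m}\to0$. So $\int|f|^{2s}d\mu_\beta$ attains its maximum $M_\alpha$ on the unit sphere of $\mathcal H_\alpha$, say at $f_\alpha$.

Unitarity of $\pi_\beta$ and Stone–Weierstrass give $\int(\Psi\circ g^{-1})\,j_g^\beta\,d\mu_\beta=\int\Psi\,d\mu_\beta$. Therefore
$$\int|\pi_\alpha(g^{-1})f_\alpha|^{2s}d\mu_\beta=\int|f_\alpha|^{2s}j_g^{\,\beta-s\alpha}d\mu_\beta .$$
This is maximal at $g=e$. Since $\beta>s\alpha$ and $j_g(z)=1+2\operatorname{Re}\langle z,w\rangle+O(|w|^2)$, the measure $|f_\alpha|^{2s}\mu_\beta$ is centred.

The inequality in (22) extends to $f_\alpha$ by (24). Combining it with (23) and (21) gives
$$\frac N\lambda=\frac{sN}\beta\le\frac N\alpha-b(\alpha)\Big(\frac Nr-\alpha\Big)\big(1-|f_\alpha(0)|^2\big).$$
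As $\alpha\uparrow\lambda$, this forces $\|f_\alpha-f_\alpha(0)\|_\alpha\to0$. By (24), $M_\alpha\to1$. For a fixed polynomial $f$, let $\alpha\uparrow\lambda$ in $\int|f|^{2s}d\mu_\beta\le M_\alpha\|f\|_\alpha^{2s}$. ∎

## 7. Proof of Theorem 2

Let $D$ be the domain of the group. Define a larger domain $D'$ of the same series, of size $r\times\lambda$ for $SU(r,n)$ and of size $(2\lambda-1)\times(2\lambda-1)$ for $Sp(r,\mathbb R)$. Primes will refer to $D'$. In both cases
$$r'a/2<\lambda=N'/r' .$$

Let $\mathrm{pr}:D'\to D$ take the upper left block. For $w\in D$ we have $h'(z,w)=h(\mathrm{pr}\,z,w)$. So $f\mapsto f\circ\mathrm{pr}$ is isometric for all the norms $\|\cdot\|_\alpha$ and maps $\mathcal P_{\mathbf m}$ into $\mathcal P'_{\mathbf m}$. Consequently $\mathrm{pr}_*\mu_\beta'=\mu_\beta$. We regard functions on $D$ as functions on $D'$ in this way.

### Centring

Any probability measure $\nu$ on $D$ can be centred by an element of $G$. To see this, put
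$$\delta(z,w)=\log\frac{|h(z,w)|^2}{h(z,z)h(w,w)}.$$
This function is $G$-invariant and equals $2\sum\log\cosh t_i$ in geodesic polar coordinates. Thus it is Lipschitz for the invariant distance and is at least $c\operatorname{dist}(z,w)-C$. It follows that
$$w\mapsto\int[\delta(z,w)-\delta(z,0)]\,d\nu(z)$$
tends to $+\infty$ at infinity. Move a minimum point to $0$. The vanishing of the gradient says $\int z\,d\nu=0$.

If $|f|^{2s}\mu_\beta$ is centred on $D$, then $|f|^{2s}\mu_\beta'$ is centred on $\overline{D'}$. The additional coordinates have mean zero by rotational symmetry.

### Parts 2 and 3

The hypotheses say exactly that $\beta=s\lambda\in\mathcal W(D')$ and $s>1$. Proposition 9 on $D'$ gives $R_s(f)\le1$.

Suppose equality holds, and centre $|f|^{2s}\mu_\beta$. Then $f$ is a centred maximizer on $D'$. By (23) and (21),
$$\int(\beta|z|^2-N')|f|^{2s}d\mu_\beta'\le0 .$$
For $\mathbf m$ of length at most $r$, at the parameter $\beta$, we have $Q'_{\mathbf m}=Q_{\mathbf m}\frac{\beta-r'a/2}{\beta-ra/2}$. Hence (20) and Stone–Weierstrass give
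$$\mathrm{pr}_*\big[(\beta|z|^2-N')\mu_\beta'\big]=\frac{(\beta-N'/r')(\beta-r'a/2)}{(\beta-N/r)(\beta-ra/2)}\,(\beta|z|^2-N)\mu_\beta .$$
The constant is positive, so $\int_D(\beta|z|^2-N)|f|^{2s}d\mu_\beta\le0$. Approximate $f$ by polynomials in $\mathcal H_\lambda$. By (22) and Fatou's lemma, $\int_D\mathcal L|f|^{2s}d\mu_\beta=0$. The Bergman operator is positive definite inside $D$, so $f$ is constant. The original vector is therefore coherent.

### Part 1: the inequality

We may assume $S(f)<\infty$. Put $s=1+\varepsilon$ and $\alpha=\lambda/s$, with $\varepsilon>0$ small. Proposition 9 on $D'$ gives
$$\int|g|^{2s}d\mu_\lambda'\le\|g\|_\alpha^{2s}\qquad(g\in\mathcal H_\alpha(D')).\tag{25}$$

Let $U:\mathcal H_\lambda\to\mathcal H_\alpha$ be the unitary that multiplies $\mathcal P_{\mathbf m}$ by $\sqrt{(\alpha)_{\mathbf m}/(\lambda)_{\mathbf m}}$, and put $f_\varepsilon=Uf$. On $D$, normalize $\iota$ by $c_\lambda=1$, and set
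$$F=h(z,z)^{\lambda/2}f,\qquad F_\varepsilon=\sqrt{c_\alpha}\,h(z,z)^{\alpha/2}f_\varepsilon .$$
These are unit vectors in $L^2(\iota)$, and both are bounded by $1$. With $n_{\mathbf m}(t)=1/(c_t(t)_{\mathbf m})$,
$$\langle F_\varepsilon,F\rangle=\sum_{\mathbf m}\|f_{\mathbf m}\|_\lambda^2\,\frac{n_{\mathbf m}((\alpha+\lambda)/2)}{\sqrt{n_{\mathbf m}(\alpha)\,n_{\mathbf m}(\lambda)}} .$$
Near $\lambda$, the second derivative of $\log n_{\mathbf m}$ is bounded uniformly in $\mathbf m$, because $\sum k^{-2}<\infty$. Hence $\|F_\varepsilon-F\|_2=O(\varepsilon)$.

By convexity,
$$\int|F_\varepsilon|^{2s}d\iota\ge\int|F|^{2s}d\iota+2s\operatorname{Re}\big\langle F_\varepsilon-F,|F|^{2\varepsilon}F\big\rangle=1-\varepsilon S(f)+o(\varepsilon).$$
Here we used $|F|^{2\varepsilon}F\to F$ in $L^2$ and $\operatorname{Re}\langle F_\varepsilon-F,F\rangle=O(\varepsilon^2)$. Differentiating $\int h^t d\iota=1/c_t$ at $t=\lambda$ gives $c_\alpha^s=1-\varepsilon S(v)+o(\varepsilon)$. Thus, by (25),
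$$1\ge W_\varepsilon:=\int|f_\varepsilon|^{2s}d\mu_\lambda=c_\alpha^{-s}\int|F_\varepsilon|^{2s}d\iota\ge1-\varepsilon\big(S(f)-S(v)\big)+o(\varepsilon).\tag{26}$$
This proves $S(f)\ge S(v)$.

### Part 1: equality

Suppose $S(f)=S(v)$, and centre $|f|^2\mu_\lambda$. By (26), $W_\varepsilon=1-o(\varepsilon)$. For each coordinate $z_j$ of $D'$ and $|t|\le\frac14$, (25) gives
$$B_j(t):=\int|1+tz_j|^{2s}|f_\varepsilon|^{2s}d\mu_\lambda'-\|(1+tz_j)f_\varepsilon\|_\alpha^{2s}\le0 .$$
At $\varepsilon=0$ this function vanishes identically. Its $C^3$ norm in $t$ is $O(\varepsilon)$, by the following two estimates.

* The measures $|f_\varepsilon|^{2s}\mu_\lambda'$ and $|f|^2\mu_\lambda'$ differ by $O(\varepsilon)$ in total variation. This follows from $\|F_\varepsilon-F\|_2=O(\varepsilon)$ and $\int(|F|^2-|F|^{2s})d\iota\le\varepsilon S(f)$.
* On $D'$, $\|U^{-1}Z_jU-Z_j\|=O(\varepsilon)$. Indeed, $Z_j$ is the sum of $r'$ bounded operators mapping each $\mathcal P'_{\mathbf m}$ to $\mathcal P'_{\mathbf m+\mathbf e_i}$. Conjugation by $U$ multiplies these blocks by $\sqrt{(\lambda+x_i)/(\alpha+x_i)}=1+O(\varepsilon)$.

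Averaging over the circle $|t|=\varrho$ gives
$$\varrho^2\,\partial\bar\partial B_j(0)\le-B_j(0)+C\varepsilon\varrho^3=o(\varepsilon)+C\varepsilon\varrho^3 .$$
Let $\varepsilon\to0$ and then $\varrho\to0$. We obtain $\limsup_{\varepsilon\to0}\varepsilon^{-1}\partial\bar\partial B_j(0)\le0$.

On the other hand, $|z|^2=r'$ on the support of $\mu_\lambda'$, so
$$\sum_j\partial\bar\partial B_j(0)=s^2r'W_\varepsilon-s\sum_j\|z_jf_\varepsilon\|_\alpha^2-s\varepsilon\sum_j|\langle z_jf_\varepsilon,f_\varepsilon\rangle_\alpha|^2 .$$
The last term is $o(\varepsilon)$, by centring. Apply (21) on $D'$ at the parameter $\alpha$, noting that $N'/\alpha=sr'$, $N'/r'-\alpha=\lambda\varepsilon/s$ and $f_\varepsilon(0)=f(0)$. This gives
$$\sum_j\partial\bar\partial B_j(0)\ge\varepsilon\lambda\,b(\alpha)\big(1-|f(0)|^2\big)-o(\varepsilon).$$
Since $b(\alpha)\to b(\lambda)>0$, we conclude that $|f(0)|=1$. So $f$ is constant, and the original vector is coherent. ∎

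## References

[AZ] J. Arazy, G. Zhang, *Homogeneous multiplication operators on bounded symmetric domains*, J. Funct. Anal. 202 (2003), 44–66.

[BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[C] E. Carlen, *Some integral identities and inequalities for entire functions and their application to the coherent state transform*, J. Funct. Anal. 97 (1991), 231–249.

[FK] J. Faraut, A. Korányi, *Function spaces and reproducing kernels on bounded symmetric domains*, J. Funct. Anal. 88 (1990), 64–89.

[FL] R. Frank, E. Lieb, *Sharp constants in several inequalities on the Heisenberg group*, Ann. of Math. 176 (2012), 349–381.

[HC] Harish-Chandra, *Representations of semisimple Lie groups VI*, Amer. J. Math. 78 (1956), 564–628.

[HW] F. Hang, X. Wang, *A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group*, preprint, 2022.

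[HZ] R. van Haastrecht, G. Zhang, *Wehrl inequalities for matrix coefficients of holomorphic discrete series*, arXiv:2412.18382.

[Ka] D. Kalaj, *The Gromov–Ros conjecture for rank-one symmetric spaces of noncompact type*, arXiv:2607.20055.

[Ku] A. Kulikov, *Functionals with extrema at reproducing kernels*, Geom. Funct. Anal. 32 (2022), 938–949.

[L] E. Lieb, *Proof of an entropy conjecture of Wehrl*, Comm. Math. Phys. 62 (1978), 35–41.

[St] R. Stanley, *Some combinatorial properties of Jack symmetric functions*, Adv. Math. 77 (1989), 76–115.

[Z] H. Zhang, *Wehrl-type entropy problem for compact connected semisimple Lie groups*, arXiv:2609.18919.
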